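\documentclass[11pt,fleqn,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\uu}{\mathbf u}
\newcommand{\xx}{\mathbf x}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\UU}{\mathbf U}
\newcommand{\bX}{\mathbf X}
\newcommand{\bze}{\boldsymbol\zeta}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\vv}{\boldsymbol\varpi}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\rank}{\mathop{\rm rank}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}\newtheorem{remark}[theorem]{Remark}}

\begin{document}

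\par\noindent{\LARGE\bf
Conservation laws of arbitrary order\\ of two-dimensional shallow water equations\\ and of barotropic flows\par}

\vspace{7mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We find all local conservation laws, with no restriction on their order,
of the two-dimensional shallow water equations over an arbitrary bottom.
Each of them is the sum of a zeroth-order conservation law and a conservation law associated with a Casimir functional.
Moreover, every cosymmetry is a conservation-law characteristic,
and every generalized symmetry is equivalent to a Lie symmetry.
These assertions are proved for barotropic flows in any space dimension greater than one,
with any pressure law having positive sound speed and with arbitrary potential and Coriolis forces.
We also compute all point transformations between shallow water systems
and classify the conservation laws of these systems up to such transformations.
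This confirms two conjectures of Bihlo and Popovych.
}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The shallow water equations are a basic model for long waves in the ocean and the atmosphere.
Their conservation laws underlie nonlinear stability estimates and guide the design of numerical schemes.
Mass, energy and the integrals of functions of the potential vorticity are conserved over any bottom,
and special bottoms admit further conserved quantities~\cite{BP,Shepherd}.
Conservation laws of a fixed low order can be found by direct computation.
To know that none is missing, one needs an argument that treats all orders at once.

Let us review what is known.
Low-order conservation laws of the two-dimensional shallow water equations over an uneven bottom were studied in~\cite{AksenovDruzhkov,Atamanchuk}.
Bihlo and Popovych~\cite{BP} classified those of order zero up to the equivalence group,
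which had been computed in~\cite{BPP} together with the Lie symmetries.
They also described the Casimir functionals and made two conjectures.
The first is that there are no other local conservation laws and no generalized symmetries beyond the Lie ones \cite[Remark~16]{BP}.
The second is that fourteen of their cases form a complete list of cases that are inequivalent under all point transformations \cite[Conjecture~12]{BP}.

The shallow water equations are a particular case of the equations of a barotropic gas.
For these equations without external forces, zeroth-order conservation laws in all dimensions were classified in~\cite{AncoDar,Chirkunov}.
Anco and Dar~\cite{AncoDar} also classified conserved densities that depend on first derivatives through the vorticity scalar or vector,
obtaining the helicity and the generalized enstrophies of~\cite{KhesinChekanov}.
Densities with higher derivatives are not covered there,
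and they are mentioned as an open question in the sequel~\cite{AncoDar2} on non-isentropic flows.

Results for all orders are available for incompressible fluids in three dimensions.
The Navier--Stokes equations were treated in~\cite{GY}.
For the Euler equations, first-order invariants were found by Serre~\cite{Serre},
and recently Shevyakov~\cite{Shevyakov} found all symmetries, cosymmetries and conservation laws,
proving a conjecture of Olver~\cite{Olver82}.

In this paper we prove both conjectures of~\cite{BP} for the class of systems
\begin{gather}\label{eq:SWE}
\begin{split}
&u_t+uu_x+vu_y+h_x=b_x,\\
&v_t+uv_x+vv_y+h_y=b_y,\\
&h_t+(uh)_x+(vh)_y=0,
\end{split}
\end{gather}
where $(u,v)$ is the velocity, $h>0$ is the thickness of the fluid layer and $b=b(x,y)$ is the depth of the bottom below a reference level.
The first conjecture is obtained as a special case of a theorem on the more general systems
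\begin{gather}\label{eq:Gas}
\uu_t+(\uu\cdot\nabla)\uu+K\uu+g(h)\nabla h=\nabla b,\qquad h_t+\nabla\cdot(h\uu)=0
\end{gather}
in $d\geqslant2$ space variables~$\xx$.
Here $h$ is the density, $g>0$ is the squared sound speed divided by~$h$, and $b=b(t,\xx)$ is a force potential.
The Coriolis matrix $K=(\p a^i/\p x_j-\p a^j/\p x_i)$ is defined by a vector field $\mathbf a=\mathbf a(\xx)$.
The systems~\eqref{eq:SWE} correspond to $d=2$, $g=1$, $\mathbf a=0$ and $b_t=0$.
Rotating shallow water on a beta-plane, shallow water over a moving bottom and three-dimensional isentropic gas dynamics are included as well.

The overall plan is the one used in~\cite{Shevyakov}.
The order of symmetries is bounded by means of transport equations for their leading coefficients,
and cosymmetries are then recovered from symmetries using a Hamiltonian operator and its kernel.
Both steps need different arguments here.
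The order reduction in~\cite{Shevyakov} rests on the harmonic characteristic directions due to incompressibility.
The system~\eqref{eq:Gas} has instead two acoustic modes in addition to the vortical ones, and we exclude the two kinds of modes separately.
The computation of the kernel in~\cite{Shevyakov} uses the absence of nonconstant material invariants,
whereas in even dimensions the potential vorticity is such an invariant.

The paper is organized as follows.
Section~\ref{sec:Known} collects the results of~\cite{BPP,BP} that we use.
In Section~\ref{sec:Result} we write down the determining equations and state the classification.
Its proof occupies Sections~\ref{sec:Syms}--\ref{sec:Groupoid},
which deal with generalized symmetries, cosymmetries and point transformations, respectively.
The solution of two transport equations is deferred to Appendix~\ref{sec:Details}.
Section~\ref{sec:Conclusion} discusses the results and some remaining problems.

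\section{Equivalence group and zeroth-order conservation laws}\label{sec:Known}

Let $\mathcal L_b$ denote the system~\eqref{eq:SWE} with a given~$b$, and let $(r,\varphi)$ be polar coordinates in the plane of $\xx=(x,y)$.

\begin{theorem}[\cite{BPP}]
The equivalence group~$G^\sim$ of the class~\eqref{eq:SWE} is formed by the transformations
\[
\tilde t=\delta_1t+\delta_2,\quad \tilde\xx=\delta_3O\xx+\xx_0,\quad
\tilde\uu=\frac{\delta_3}{\delta_1}O\uu,\quad \tilde h=\frac{\delta_3^2}{\delta_1^2}h,\quad \tilde b=\frac{\delta_3^2}{\delta_1^2}b+\delta_4
\]
with constant parameters, where $\delta_1\ne0$, $\delta_3>0$ and $O$ is an orthogonal matrix.
\end{theorem}

For a function $F=F(t)$, consider the densities
\begin{gather*}
E(F):=\tfrac12Fh(u^2+v^2+h-2b)-\tfrac12F_th(xu+yv)+\tfrac14F_{tt}hr^2,\\
P^1(F):=h(Fu-F_tx),\quad P^2(F):=h(Fv-F_ty),\quad J:=h(xv-yu).
\end{gather*}
On solutions of~$\mathcal L_b$ and modulo spatial divergences, they satisfy
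\begin{gather}\label{eq:Balance}
\begin{split}
&\D_tE(F)\simeq h\big(\tfrac14F_{ttt}r^2-\tfrac12F_t(rb_r+2b)\big),\quad \D_tJ\simeq hb_\varphi,\\
&\D_tP^1(F)\simeq h(Fb_x-F_{tt}x),\quad \D_tP^2(F)\simeq h(Fb_y-F_{tt}y).
\end{split}
\end{gather}
The mass~$h$ and the energy~$E(1)$ are conserved for every~$b$.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.2}\small
\begin{tabular}{rlll}
\hline
Case & Basic topography $b$ & Additional conserved densities & Companions\\
\hline
1 & $r^{-2}f(\varphi+\beta\ln r)$ & $E(t)+\frac12\beta J$ & \\
2 & $f(r)+\delta\varphi$ & $J-\delta th$ & \\
3 & $r^{-2}f(\varphi)$ & $E(t)$, $E(t^2)$ & $b\pm\frac12r^2$\\
4 & $f(y)$ & $P^1(1)$, $P^1(t)$ & $b+x$\\
5 & $f(y)+\frac12x^2$ & $P^1(e^{\pm t})$ & \\
6 & $f(y)-\frac12x^2$ & $P^1(\cos t)$, $P^1(\sin t)$ & \\
7 & $\varepsilon r^{-2}$ & $E(t)$, $E(t^2)$, $J$ & $b\pm\frac12r^2$\\
8 & $\varepsilon y^{-2}$ & $E(t)$, $E(t^2)$, $P^1(1)$, $P^1(t)$ & $b+x$, $b\pm\frac12r^2$\\
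9 & $\frac12(x^2+\beta^2y^2)$, $\beta<1$ & $P^1(e^{\pm t})$, $P^2(e^{\pm\beta t})$ & \\
10 & $\frac12x^2$ & $P^1(e^{\pm t})$, $P^2(1)$, $P^2(t)$ & $b+y$\\
11 & $\frac12(x^2-\beta^2y^2)$ & $P^1(e^{\pm t})$, $P^2(\cos\beta t)$, $P^2(\sin\beta t)$ & \\
12 & $-\frac12x^2$ & $P^1(\cos t)$, $P^1(\sin t)$, $P^2(1)$, $P^2(t)$ & $b+y$\\
13 & $-\frac12(x^2+\beta^2y^2)$, $\beta<1$ & $P^1(\cos t)$, $P^1(\sin t)$, $P^2(\cos\beta t)$, $P^2(\sin\beta t)$ & \\
14 & $0$ & $E(t)$, $E(t^2)$, $J$, $P^i(1)$, $P^i(t)$, $i=1,2$ & $x$, $\pm\frac12r^2$\\
\hline
\end{tabular}
\caption{Topographies with additional conservation laws.
Here $\beta>0$, $\delta\in\{0,1\}$ and $\varepsilon=\pm1$.
In Cases 1--6, $f$ is any smooth function for which $b$ is not $G^\sim$-equivalent to a basic or companion topography of Cases 7--14.}
\label{tab}
\end{table}

\begin{theorem}[{\cite[Theorem~5]{BP}}]\label{thm:BP}
The system~$\mathcal L_b$ has a zeroth-order conservation law that is linearly independent of mass and energy
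if and only if $b$ is $G^\sim$-equivalent to a basic or companion topography from Table~\ref{tab}.
Topographies from different cases are $G^\sim$-inequivalent, and no companion is $G^\sim$-equivalent to a basic topography.
For a basic topography, $h$, $E(1)$ and the listed densities give a basis of zeroth-order conservation laws.
\end{theorem}

We have rewritten the characteristics of~\cite{BP} as densities and corrected the relative signs in Cases~1 and~2 according to~\eqref{eq:Balance}.
As is usual in group classification, statements that refer to Table~\ref{tab} are local.
A topography is not distinguished from its restrictions to subdomains,
and it is considered on a domain whose shrinking creates no new zeroth-order conservation laws.
Theorem~\ref{thm:Main} below does not need this convention, and its proof does not use Theorem~\ref{thm:BP}.

\section{Preliminary analysis and classification result}\label{sec:Result}

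Consider a system~\eqref{eq:Gas} with smooth $g$, $\mathbf a$ and~$b$,
where $t$ runs through an interval and $\xx$ through a convex open set.
Put $w:=(\uu,h)$.
Since the system is of evolution type, we eliminate all derivatives of~$w$ involving~$t$.
A \emph{differential function} is then a smooth function of $t$, $\xx$, $w$ with $h>0$ and finitely many spatial derivatives of~$w$.
The symbol~$O_0$ stands for terms of order zero, that is, for functions of $(t,\xx,w)$.
Subscripts $i$ and~$j$ of dependent variables denote spatial derivatives, and repeated indices are summed.
We write $\nabla=(\D_1,\dots,\D_d)\T$ for the total gradient and $\D_t$ for the total time derivative by virtue of~\eqref{eq:Gas}, and set
\[
\DD:=\D_t+\uu\cdot\nabla,\qquad V:=(u^i_j),\qquad \Omega:=V-V\T+K,
\]
where $i$ labels rows. We also fix a function $e(h)$ with $e''=g$.

Let $L$ be the Fr\'echet derivative of the expression for~$w_t$.
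Generalized symmetries, up to equivalence, are identified with the tuples $\sigma=(\UU,H)$ of differential functions with $\D_t\sigma=L\sigma$, that is,
\begin{subequations}
\begin{gather}
\DD\UU+(V+K)\UU+\nabla(gH)=0,\label{eq:Sym1}\\
\D_tH+\nabla\cdot(H\uu+h\UU)=0.\label{eq:Sym2}
\end{gather}
\end{subequations}
Cosymmetries are the solutions of $\D_t\gamma+L^\dag\gamma=0$. For $\gamma=(h\zz,\psi)$ this reads
\begin{gather}\label{eq:Cosym}
\DD\zz-(V+K)\T\zz+\nabla\psi=0,\qquad \DD\psi+g\nabla\cdot(h\zz)=0.
\end{gather}
Conservation laws are identified with conserved densities modulo total spatial divergences.
These divergences form the kernel of the Euler operator~$\mathsf E$,
and $\mathsf E\D_t\rho=(\D_t+L^\dag)\mathsf E\rho$; see~\cite[Chapters~4 and~5]{Olver}.
Hence a density~$\rho$ is conserved if and only if $\mathsf E\rho$ is a cosymmetry,
and then $\mathsf E\rho$ is the characteristic of the conservation law.

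For any vector~$\zz$ of differential functions,
\begin{gather}\label{eq:Lin}
\mbox{the pair}\quad (\UU,H)=\big(V\zz-\DD\zz,\ \nabla\cdot(h\zz)\big)\quad\mbox{satisfies~\eqref{eq:Sym2}}.
\end{gather}
Indeed, the vector $\D_t(h\zz)+H\uu+h\UU$ equals $\D_j(hz^j\uu-hu^j\zz)$ and thus has zero divergence.

We next recall the vorticity conservation laws~\cite{AncoDar,KhesinChekanov,Shepherd}.
Let $\alpha:=(u^i+a^i)\,{\rm d}x_i$, let $\omega$ be its total spatial differential, whose matrix is~$\Omega\T$,
and let ${\rm vol}:={\rm d}x_1\wedge\dots\wedge{\rm d}x_d$.
The momentum equation can be written as
$(\DD+V\T)(\uu+\mathbf a)=\nabla\big(\tfrac12|\uu|^2+\mathbf a\cdot\uu-e'+b\big)$.
Therefore, the flow transports $\alpha$ up to an exact form, and it transports~$\omega$ exactly,
\begin{gather}\label{eq:Helmholtz}
\DD\Omega+V\T\Omega+\Omega V=0.
\end{gather}

\noindent$\boldsymbol{d=2p.}$
The potential vorticity~$q$ is defined by $\omega^p=p!\,qh\,{\rm vol}$, and $\DD q=0$.
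For the system~\eqref{eq:SWE}, $q=(v_x-u_y)/h$.
The product $qh$ is the Pfaffian of~$\Omega\T$ and a total divergence.
Hence the skew-symmetric matrix~$C$ with the entries $C^{ij}:=-\p(qh)/\p u^i_j$ satisfies
$C\Omega=\Omega C=qhI$ and $\D_jC^{ij}=0$.
Put $\vv:=C\nabla q$.
The \emph{Casimir densities} are the conserved densities $hR(q)$ with arbitrary smooth~$R$, and
\[
\mathsf E\big(hR(q)\big)=\big(R''\vv,\ R-qR'\big).
\]

\noindent$\boldsymbol{d=2p+1.}$
Define the vector $\vv$ by $\omega^p=\iota_{\vv}{\rm vol}$.
Then $\Omega\vv=0$ and $\nabla\cdot\vv=0$, and $\vv\ne0$ exactly where $\rank\Omega=2p$.
The \emph{Casimir densities} are the constant multiples of the helicity $(\uu+\mathbf a)\cdot\vv$,
which is the conserved density of the form $\alpha\wedge\omega^p$, and
\[
\mathsf E\big((\uu+\mathbf a)\cdot\vv\big)=\big((p+1)\vv,\ 0\big).
\]

\begin{theorem}\label{thm:Main}
For any system~\eqref{eq:Gas} with $d\geqslant2$ and $g>0$, the following holds.
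\begin{enumerate}[\rm(i)]\itemsep=0ex
\item Every generalized symmetry is equivalent to a Lie symmetry.
\item Every cosymmetry is a conservation-law characteristic.
\item Up to a total divergence, every conserved density of any order is the sum of a Casimir density and a conserved density of the form
\begin{gather}\label{eq:Rho0}
\rho_0=\tau(t,\xx)\big(\tfrac12h|\uu|^2+e(h)\big)-h\,\bxi(t,\xx)\cdot\uu+\chi(t,\xx)h.
\end{gather}
\end{enumerate}
\end{theorem}

For the class~\eqref{eq:SWE}, we obtain an explicit classification.
We say that $\mathcal L_b$ \emph{has no extension} if each of its local conservation laws has a density $hR(q)+cE(1)$ with a constant~$c$.

\begin{theorem}\label{thm:SWE}
For every~$b$, the space of all local conservation laws of~$\mathcal L_b$
is spanned by the zeroth-order ones and those with the currents $hR(q)(1,u,v)$. Moreover:
\begin{enumerate}[\rm(i)]\itemsep=0ex
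\item The system $\mathcal L_b$ has an extension if and only if
a point transformation maps it to a system with a basic topography from Table~\ref{tab}.
For a basic topography, the listed densities give a basis of all local conservation laws modulo those with densities $hR(q)+cE(1)$.
\item Two systems with basic topographies, or two systems with no extension,
are related by a point transformation if and only if they are $G^\sim$-equivalent.
In particular, Cases 1--14 are pairwise inequivalent under point transformations.
\end{enumerate}
\end{theorem}

\begin{corollary}
Every local conservation law of~$\mathcal L_b$ is of order at most one.
The conservation laws with Casimir densities form a subspace of codimension $1$, $2$, $3$, $4$, $5$ or~$8$.
\end{corollary}

By \cite[Theorem~2.1]{AncoDar}, for $b=0$ and $\mathbf a=0$ the zeroth-order conservation laws of~\eqref{eq:Gas}
are spanned by those of mass, momentum, angular momentum, Galilean momentum and energy,
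together with two further ones exactly when $g$ is proportional to~$h^{2/d-1}$.
Theorem~\ref{thm:Main} thus has the following consequence.

\begin{corollary}
These laws and the laws with Casimir densities span all local conservation laws of the unforced barotropic Euler equations in any dimension $d\geqslant2$.
For $d=3$, the space of local conservation laws has dimension~$14$ for the polytropic exponent~$5/3$ and dimension~$12$ otherwise.
\end{corollary}

\begin{remark}
The condition $d\geqslant2$ cannot be dropped, since one-dimensional isentropic gas dynamics has higher-order symmetries~\cite{Verosky}.
\end{remark}

\section{Generalized symmetries}\label{sec:Syms}

We prove Theorem~\ref{thm:Main}(i) in a more precise form.

\begin{proposition}\label{pro:Syms}
Every symmetry $\sigma=(\UU,H)$ of~\eqref{eq:Gas} is the characteristic of a Lie symmetry and can be written as
\begin{gather}\label{eq:SymForm}
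\UU=V\bze-\DD\bze,\qquad H=\nabla\cdot(h\bze)+\mu h,\qquad \bze=\tau(t,\xx)\uu-\bxi(t,\xx),\qquad \mu={\rm const}.
\end{gather}
\end{proposition}

The proof takes the rest of this section. For $k\in\mathbb R^d$, let
\[
M(k)=M^jk_j:=\begin{pmatrix}0&gk\\ hk\T&0\end{pmatrix},\qquad A(k)=A^jk_j:=(\uu\cdot k)I+M(k).
\]
Matrices of size $d+1$ are divided into blocks according to $w=(\uu,h)$, and the upper left block is called the velocity block.
We have $L=-A^j\D_j+B$, where $B$ is a matrix with the velocity block $-(V+K)$.
For $k\ne0$ the matrix~$M$ is diagonalizable.
It has two simple \emph{acoustic} eigenvalues $c|k|$, where $c=\pm\sqrt{hg}$.
Its remaining, \emph{vortical}, eigenvalue is zero and has the spectral projection $\Pi\oplus0$, where $\Pi:=I-kk\T/|k|^2$.

Let $\sigma$ be a symmetry of order at most~$n$, where $n\geqslant1$, and let $S$ be its Fr\'echet derivative.
As in the theory of formal symmetries~\cite{MSS}, we take the Fr\'echet derivative of the equation $\D_t\sigma=L\sigma$ and get
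\[
\D_t(S)+S\circ L-L\circ S={\rm pr}\,\sigma(L).
\]
Here $\D_t$ and the prolonged evolutionary vector field ${\rm pr}\,\sigma$ act on the coefficients of operators.
Let $S_m(k)$ be the part of degree~$m$ of the symbol of~$S$, which is obtained by replacing $\D_j$ with~$k_j$.
The right-hand side is of order at most one, and the terms of degrees $n+1$ and~$n$ give
\begin{gather}
[M,S_n]=0,\label{eq:Top}\\
\D_tS_n+A^j\D_jS_n-(\p_{k_j}S_n)\D_jA+[M,S_{n-1}]+[S_n,B]=-\delta_{n1}\,{\rm pr}\,\sigma(A),\label{eq:Next}
\end{gather}
where $\delta_{n1}$ is the Kronecker delta.
Our first aim is the representation
\begin{gather}\label{eq:Sn}
S_n=(\bze\cdot k)I+\tau M+(N\oplus0),\qquad Nk=0,\qquad k\T N=0,
\end{gather}
where the $d\times d$ matrix $N$ is polynomial in~$k$, and $\bze$ and~$\tau$ are differential functions that vanish if $n\geqslant2$.

\medskip\par\noindent$\boldsymbol{n\geqslant2.}$
Fix a sign of~$c$.
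Let $\mathsf l$ and $\mathsf r$ be smooth left and right eigenvectors of~$A$ for the simple eigenvalue $\lambda=\uu\cdot k+c|k|$, with $\mathsf l\mathsf r=1$.
By~\eqref{eq:Top}, $S_n\mathsf r=s\mathsf r$ and $\mathsf lS_n=s\mathsf l$ for a scalar~$s$, which is positively homogeneous of degree~$n$ in~$k$.
Differentiating the eigenvector relations, we obtain $\mathsf l(\D_tS_n)\mathsf r=\D_ts$ and
\begin{gather*}
\mathsf lA^j(\D_jS_n)\mathsf r=\lambda_{k_j}\D_js+\mathsf l_{k_j}(\lambda-A)(s-S_n)\D_j\mathsf r,\\
\mathsf l(\p_{k_j}S_n)(\D_jA)\mathsf r=s_{k_j}\D_j\lambda+\mathsf l_{k_j}(s-S_n)(\lambda-A)\D_j\mathsf r.
\end{gather*}
The last terms in these two lines coincide by~\eqref{eq:Top}.
Multiply~\eqref{eq:Next} by~$\mathsf l$ on the left and by~$\mathsf r$ on the right.
Both commutators drop out, and we arrive at
\begin{gather}\label{eq:Acoustic}
\DD s+c\,\hat k\cdot\nabla s-\big(V\T k+c_h|k|\nabla h\big)\cdot s_k=0,\qquad \hat k:=k/|k|.
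\end{gather}
In the language of geometric optics, $s$ is constant along the sound rays of every flow.

\begin{lemma}\label{lem:Acoustic}
Let $s$ be a differential function that depends smoothly on $k\ne0$ and is positively homogeneous of degree $n\ne0$ in~$k$.
If $s$ satisfies~\eqref{eq:Acoustic}, then $s=0$.
\end{lemma}

The proof is given in Appendix~\ref{sec:Details}.
Thus, $S_n$ vanishes on both acoustic eigenspaces.
Since it commutes with~$M$, we get $S_n=(\Pi\oplus0)S_n(\Pi\oplus0)$, which is~\eqref{eq:Sn} with $\bze=0$ and $\tau=0$.

\medskip\par\noindent$\boldsymbol{n=1.}$
Denote the blocks of~$S_1$, which are linear in~$k$, by $Q$, $\mathbf f$ (upper right), $\mathbf m\T$ (lower left) and $\bze\cdot k$ (lower right).
Then~\eqref{eq:Top} implies
\[
g\,k\mathbf m\T=h\,\mathbf fk\T,\qquad Qk=(\bze\cdot k)k,\qquad k\T Q=(\bze\cdot k)k\T.
\]
By the first equation, $\mathbf f$ is parallel to~$k$ for each~$k$.
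Hence $\mathbf f=\tau gk$ and $\mathbf m=\tau hk$ with $\tau$ independent of~$k$,
and~\eqref{eq:Sn} holds with $N=Q-(\bze\cdot k)I$.
The coefficients in $N^{il}=N^{ilj}k_j$ are skew-symmetric in $(l,j)$ and in $(i,j)$, and thus in all indices.
In particular, $\tr N=0$ for $n=1$.

\medskip\par\noindent{\bf The vortical block.}
For any $n\geqslant1$, put
\[
\XX:=\DD-(V\T k)\cdot\p_k,\qquad Z:=\XX N+[V+K,N].
\]
Applying the derivation~$\XX$ to $Nk=0$ and $k\T N=0$ gives
\begin{gather}\label{eq:Zk}
Zk=-N\Omega k,\qquad k\T Z=k\T(2V+K)N,\qquad k\T Zk=0.
\end{gather}
We substitute~\eqref{eq:Sn} into~\eqref{eq:Next} and multiply on both sides by the projection $\Pi\oplus0$, which annihilates~$M$ from either side.
The first three terms of~\eqref{eq:Next} sum to $\XX S_n+M^j\D_jS_n-(\p_{k_j}S_n)\D_jM$.
In the last two summands here, the block-diagonal part of~$S_n$ produces only off-diagonal blocks,
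and $\tau M$ produces $(\D_j\tau)M^jM$.
All these contributions disappear, as do $\XX(\tau M)$, $[M,S_{n-1}]$ and $[\tau M,B]$.
What remains is
\[
\Pi Z\Pi=-\delta_{n1}\big(k\cdot(\DD\bze-V\bze+\UU)\big)\Pi.
\]
For $n=1$, the trace of the left-hand side equals $\tr Z-k\T Zk/|k|^2=\XX\tr N=0$, whereas $\tr\Pi=d-1\ne0$.
Therefore, $\Pi Z\Pi=0$ for every $n\geqslant1$, and
\begin{gather}\label{eq:U}
\UU=V\bze-\DD\bze\quad\mbox{if}\quad n=1.
\end{gather}
The equation $\Pi Z\Pi=0$ expresses that $N$ commutes with the transport of short vortical waves; cf.~\cite{LifschitzHameiri,Shevyakov}.

\begin{lemma}\label{lem:Vortical}
Let $N$ be a $d\times d$ matrix polynomial in~$k$ whose coefficients are differential functions.
If $Nk=0$, $k\T N=0$ and $\Pi Z\Pi=0$, then $N=0$.
\end{lemma}

This lemma is also proved in Appendix~\ref{sec:Details}.
It shows that $S_n=0$ whenever $n\geqslant2$. By descent on~$n$, every symmetry is of order at most one.

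\medskip\par\noindent{\bf First-order symmetries.}
For $n=1$, Lemma~\ref{lem:Vortical} gives $\p\sigma/\p w_j=\zeta^jI+\tau M^j$.
Fix an index~$i$, with no summation over it in this paragraph.
Among the first derivatives, $U^i$ involves only $u^i_1,\dots,u^i_d$ and~$h_i$.
The same is then true for $\zeta^j=\p U^i/\p u^i_j$ and $\tau=g^{-1}\p U^i/\p h_i$.
Comparing $i=1$ with $i=2$, we see that $\bze$ and~$\tau$ are of order zero. Hence
\[
\UU=V\bze+\tau g\nabla h+O_0,\qquad H=\bze\cdot\nabla h+\tau h\nabla\cdot\uu+O_0.
\]
With $\bxi:=\tau\uu-\bze$, this means that $\sigma=O_0-\tau w_t-\xi^jw_j$ on solutions, which is the characteristic of a Lie symmetry.
Since $\DD\bze=-g\bze_{\uu}\nabla h-h\bze_h\nabla\cdot\uu+O_0$, the equation~\eqref{eq:U} implies $\bze_{\uu}=\tau I$ and $\bze_h=0$.
Thus $\zeta^i$ and $\tau=\p\zeta^i/\p u^i$ depend only on $(t,\xx,u^i)$ for each~$i$.
It follows that $\tau$ and $\bxi$ depend only on $(t,\xx)$.

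Finally, the function $\mu:=\big(H-\nabla\cdot(h\bze)\big)/h$ is of order zero.
By~\eqref{eq:Lin} and~\eqref{eq:U}, the pair $(0,\mu h)$ satisfies~\eqref{eq:Sym2}, that is, $\DD\mu=0$.
Splitting with respect to the first derivatives gives $\mu_{\uu}=0$ and $\mu_h=0$,
and then splitting with respect to~$\uu$ shows that $\mu$ is constant.
This proves Proposition~\ref{pro:Syms}.

\section{Hamiltonian structure and cosymmetries}\label{sec:Cosyms}

The standard Hamiltonian operator~$\mathfrak H$ of~\eqref{eq:Gas}, see~\cite{AncoDar,BP,Shepherd}, acts by
\[
-\mathfrak H(h\zz,\psi)=\big(\Omega\zz+\nabla\psi,\ \nabla\cdot(h\zz)\big).
\]
It maps cosymmetries to symmetries, which can be checked directly.
Let $(h\zz,\psi)$ be a cosymmetry, and let $(\UU,H)$ denote the above pair.
The first equation in~\eqref{eq:Cosym} is equivalent to
\begin{gather}\label{eq:TwoForms}
\Omega\zz+\nabla\psi=V\zz-\DD\zz,
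\end{gather}
so~\eqref{eq:Sym2} follows from~\eqref{eq:Lin}.
By~\eqref{eq:Helmholtz} and~\eqref{eq:TwoForms}, $(\DD+V\T)(\Omega\zz)=-\Omega\UU$.
By the second equation in~\eqref{eq:Cosym}, $(\DD+V\T)\nabla\psi=\nabla\DD\psi=-\nabla(gH)$.
The sum of these two identities is~\eqref{eq:Sym1}, because $V\T+\Omega=V+K$.

The characteristics of the Casimir densities are annihilated by~$\mathfrak H$.
Applying~\eqref{eq:TwoForms} to the characteristic of $\frac12hq^2$ or of the helicity, we get in any dimension
\begin{gather}\label{eq:Frozen}
\DD(\vv/h)=V\vv/h.
\end{gather}
The next lemma extends the description of Casimir functionals in \cite[Proposition~14]{BP}
to any dimension and to an inhomogeneous equation.
For a differential function~$f$ of order at most~$m$ and $\eta\in\mathbb R^d$, define the row
$f^{[m]}(\eta):=\sum_{|\beta|=m}\eta^\beta\,\p f/\p w_\beta$, where $\beta$ is a multi-index.
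It vanishes identically if and only if $f$ does not depend on derivatives of order~$m$. We have
\begin{gather}\label{eq:Symbols}
(\D_jf)^{[m+1]}=\eta_jf^{[m]},\qquad (\DD f)^{[m+1]}=-f^{[m]}M(\eta).
\end{gather}

\begin{lemma}\label{lem:Kernel}
Suppose that differential functions $\zz$ and~$\psi$ satisfy
\begin{gather}\label{eq:Kernel}
\Omega\zz+\nabla\psi=\yy,\qquad \nabla\cdot(h\zz)=0,\qquad \DD\zz=V\zz,
\end{gather}
where $\yy$ is of order zero.
Then $(h\zz,\psi)=\mathsf E\big(\chi(t,\xx)h+\rho_{\rm C}\big)$ for a function~$\chi$ and a Casimir density~$\rho_{\rm C}$.
\end{lemma}

\begin{proof}
\emph{Odd $d$.}
We work on the dense open set $\vv\ne0$.
Its fibers over $(t,\xx,w)$ are connected, because the skew-symmetric matrices of rank $d-1$ form one orbit of ${\rm GL}^+(d,\mathbb R)$.
Since $\Omega\vv=0$, we have $\vv\cdot(\nabla\psi-\yy)=0$.
If $\psi$ is of order at most $m\geqslant1$, then $(\vv\cdot\eta)\psi^{[m]}=0$ by~\eqref{eq:Symbols}.
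Hence $\psi$ is of order zero, and
\[
\vv\cdot\big(\psi_{\xx}+V\T\psi_{\uu}+\psi_h\nabla h-\yy\big)=0.
\]
Varying $\nabla h$ and the symmetric part of~$V$ does not change~$\vv$, so $\psi_h=0$ and $\psi_{\uu}=0$.
As $\Omega$ varies, $\vv$ takes all nonzero values. Therefore, $\psi=\chi(t,\xx)$ and $\yy=\nabla\chi$.

Now $\Omega\zz=0$, whence $h\zz=\phi\vv$ for a scalar~$\phi$ with $\vv\cdot\nabla\phi=0$.
The argument just given, applied with $\yy=0$, shows that $\phi=\phi(t)$.
The last equation in~\eqref{eq:Kernel} and~\eqref{eq:Frozen} imply $\DD\phi=0$, so $\phi$ is constant.
By continuity, $(h\zz,\psi)=(\phi\vv,\chi)$ everywhere.

\medskip\noindent\emph{Even $d$.}
Multiplying the first equation in~\eqref{eq:Kernel} by~$C$ gives
\begin{gather}\label{eq:qz}
qh\zz=C(\yy-\nabla\psi).
\end{gather}
The divergence of~\eqref{eq:qz} is $h\zz\cdot\nabla q=C^{ij}\D_iy^j$.
Multiplying by~$q$ and using~\eqref{eq:qz} again, we obtain
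\begin{gather}\label{eq:EvenMain}
\vv\cdot(\nabla\psi-\yy)=qC^{ij}\D_iy^j,
\end{gather}
where the right-hand side is of order at most one.

If $f$ is of order at most one, then adding $\eta_i\eta_j\mathsf r$ with $\mathsf r\in\mathbb R^{d+1}$ to the second derivatives~$w_{ij}$
adds $(f^{[1]}(\eta)\mathsf r)\eta$ to~$\nabla f$.
Since $q^{[1]}(\eta)=(-(C\eta)\T/h,\,0)$, this has two consequences.
\begin{enumerate}[(a)]\itemsep=0ex
\item Over a first-order jet with $q\ne0$, the vector $\vv$ is a surjective affine function of the second derivatives.
In particular, $\vv\ne0$ on a dense set.
\item Over a first-order jet with $\rank\Omega=d-2$, where $q=0$ and $C\ne0$, the vector $\vv$ is not identically zero.
\end{enumerate}
If $\psi$ is of order at most $m\geqslant2$, then~\eqref{eq:EvenMain} yields $(\vv\cdot\eta)\psi^{[m]}=0$.
By~(a), $\psi$ is thus of order at most one.
Fix a first-order jet with $q\ne0$ and put $w_{ij}=\eta_i\eta_j\mathsf r+\eta'_i\eta'_j\mathsf r'$.
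The part of~\eqref{eq:EvenMain} that is bilinear in $(\mathsf r,\mathsf r')$ reads
\[
(\eta'\cdot C\eta)\Big(\big(q^{[1]}(\eta)\mathsf r\big)\big(\psi^{[1]}(\eta')\mathsf r'\big)-\big(q^{[1]}(\eta')\mathsf r'\big)\big(\psi^{[1]}(\eta)\mathsf r\big)\Big)=0.
\]
The first factor is a nonzero polynomial, so the second one vanishes identically.
In other words, the differential of~$\psi$ with respect to the first derivatives is proportional to that of~$q$.
For fixed $(t,\xx,w)$, the nonzero level sets of~$q$ are connected,
because the skew-symmetric matrices with a given nonzero Pfaffian form one orbit of ${\rm SL}(d,\mathbb R)$.
Hence $\psi=\Psi(t,\xx,w,q)$ for $q\ne0$.
Evaluating $\psi$ on block-diagonal matrices~$\Omega$ with one varying $2\times2$ block shows that $\Psi$ extends smoothly to $q=0$,
and the equality holds everywhere by continuity.

Since $\vv\cdot\nabla q=0$, the left-hand side of~\eqref{eq:EvenMain} equals
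$\vv\cdot(\Psi_{\xx}+V\T\Psi_{\uu}+\Psi_h\nabla h-\yy)$.
It does not depend on second derivatives, so the vector in parentheses vanishes by~(a).
Varying $\nabla h$ and the symmetric part of~$V$, we get $\Psi_h=0$, $\Psi_{\uu}=0$ and $\Psi_{\xx}=\yy$.
As $\yy$ does not depend on~$q$, it follows that $\psi=\chi(t,\xx)+\Phi(t,q)$ with $\Phi(t,0)=0$ and $\nabla\chi=\yy$.

The equation~\eqref{eq:qz} becomes $qh\zz=-\Phi_q\vv$, and (b) gives $\Phi_q(t,0)=0$.
Thus $\phi:=-\Phi_q/q$ is a smooth function of $(t,q)$, and $h\zz=\phi\vv$.
As in the odd case, $\DD\phi=0$, which means $\phi_t=0$ because $\DD q=0$.
Choose $R$ with $R''=\phi$ and $R(0)=0$.
Then $R-qR'=\Phi$, and $(h\zz,\psi)=\mathsf E\big(\chi h+hR(q)\big)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Part~(i) is contained in Proposition~\ref{pro:Syms}.
Let $\gamma=(h\zz,\psi)$ be a cosymmetry.
The symmetry $-\mathfrak H\gamma$ is of the form~\eqref{eq:SymForm}, that is,
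\begin{gather}\label{eq:Compare}
\Omega\zz+\nabla\psi=V\zz-\DD\zz=V\bze-\DD\bze,\qquad \nabla\cdot(h\zz)=\nabla\cdot(h\bze)+\mu h.
\end{gather}
Since $h$ is not a total divergence, $\mu=0$.
Let $\rho_1$ be the density~\eqref{eq:Rho0} with these $\tau$ and~$\bxi$ and with $\chi=0$.
Then $\mathsf E\rho_1=(h\bze,\psi_1)$, where $\psi_1=\tau(\frac12|\uu|^2+e')-\bxi\cdot\uu$.
We have $\nabla\psi_1=V\T\bze+\tau g\nabla h+O_0$ and $\DD\bze=-\tau g\nabla h+O_0$, and thus
\[
\Omega\bze+\nabla\psi_1=V\bze-\DD\bze+O_0.
\]
Together with~\eqref{eq:Compare}, this shows that the pair $(\zz-\bze,\psi-\psi_1)$ satisfies~\eqref{eq:Kernel}.
By Lemma~\ref{lem:Kernel}, $\gamma=\mathsf E(\rho_0+\rho_{\rm C})$ with $\rho_0=\rho_1+\chi h$.
As $\gamma$ is a cosymmetry, the density $\rho_0+\rho_{\rm C}$ is conserved, which proves~(ii).
Since $\rho_{\rm C}$ is conserved, so is~$\rho_0$.
Taking $\gamma=\mathsf E\rho$ for a conserved density~$\rho$, we conclude that $\rho-\rho_0-\rho_{\rm C}$ is a total divergence, which proves~(iii).
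\end{proof}

\section{Admissible transformations and inequivalence of cases}\label{sec:Groupoid}

We return to the class~\eqref{eq:SWE} and describe its equivalence groupoid.
No projectability of transformations is assumed.
The resulting transformations of $(t,\xx)$ are of the kind familiar from Schr\"odinger equations with potentials~\cite{Niederer}.

\begin{proposition}\label{pro:Groupoid}
A point transformation maps $\mathcal L_b$ to~$\mathcal L_{\tilde b}$ if and only if it has the form
\begin{gather}\label{eq:Adm}
\tilde t=T(t),\quad \tilde\xx=\bX:=\kappa|T_t|^{1/2}O\xx+\bX^0(t),\quad
\tilde\uu=\frac{\bX_t+\bX_{\xx}\uu}{T_t},\quad \tilde h=\frac{\kappa^2h}{|T_t|},
\end{gather}
where $T_t\ne0$, $\kappa$ is a positive constant, $O$ is a constant orthogonal matrix, and
\begin{gather}\label{eq:AdmB}
T_t^2\,(\tilde\nabla\tilde b)(\bX)=\bX_{\xx}\nabla b+\bX_{tt}-\frac{T_{tt}}{T_t}\bX_t.
\end{gather}
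\end{proposition}

\begin{proof}
Let $(T,\bX,\tilde\uu,\tilde h)$ be functions of $(t,\xx,w)$ that define a transformation of~$\mathcal L_b$ to~$\mathcal L_{\tilde b}$.
A first-order jet is a three-dimensional subspace~$\mathcal P$ of a tangent space~$\mathcal T$ of the $(t,\xx,w)$-space,
and its variations over the same point form ${\rm Hom}(\mathcal P,\mathcal T/\mathcal P)$.
A covector $\vartheta\in\mathcal P^*$ is characteristic if some nonzero variation $\vartheta\otimes\mathsf r$ is tangent to the system.
This description is invariant under point transformations.
For~$\mathcal L_b$, the characteristic covectors $k_0{\rm d}t+k\cdot{\rm d}\xx$ fill
the plane $k_0+\uu\cdot k=0$ and the nondegenerate cone $(k_0+\uu\cdot k)^2=h|k|^2$.
The induced linear isomorphism must take the plane to the plane and the cone to the cone.
Dually, it preserves the direction of~$\DD$ and, up to a factor, the quadratic form
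\[
\mathcal Q_w:=|{\rm d}\xx-\uu\,{\rm d}t|^2-h\,{\rm d}t^2.
\]

The first property means that $\DD\bX=\tilde\uu\,\DD T$.
Over a fixed point, $\DD w=(\nabla b-\nabla h,-h\nabla\cdot\uu)$ ranges over an open set.
Hence ${\rm d}\bX=\tilde\uu\,{\rm d}T$ on each fiber $(t,\xx)={\rm const}$, and so ${\rm d}\tilde\uu\wedge{\rm d}T=0$ there.
If ${\rm d}T\ne0$ on a fiber, then the restriction of the transformation to this three-dimensional fiber has rank at most two, which is impossible.
Thus, $T$ and~$\bX$ depend only on $(t,\xx)$.

As $w$ runs through an open set, the forms~$\mathcal Q_w$ span the space
$\langle|{\rm d}\xx|^2,\,{\rm d}t\,{\rm d}x,\,{\rm d}t\,{\rm d}y,\,{\rm d}t^2\rangle$.
This space is therefore preserved by the differential of $(T,\bX)$.
Its only elements of rank one are the multiples of~${\rm d}t^2$, whence $T=T(t)$.
Then $\tilde\uu$ is as in~\eqref{eq:Adm}, and ${\rm d}\bX-\tilde\uu\,{\rm d}T=\bX_{\xx}({\rm d}\xx-\uu\,{\rm d}t)$.
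The proportionality of the quadratic forms now gives $\bX_{\xx}\T\bX_{\xx}=\theta^2I$ and $\tilde h=\theta^2h/T_t^2$ for a function $\theta(t,\xx)>0$.

Since $\tilde\DD=T_t^{-1}\DD$, the transformed momentum equation reads
\[
\bX_{\xx\xx}(\uu,\uu)+\Big(2\bX_{t\xx}-\frac{T_{tt}}{T_t}\bX_{\xx}\Big)\uu+\bX_{\xx}\nabla(b-h)+\bX_{tt}-\frac{T_{tt}}{T_t}\bX_t
=T_t^2\,\tilde\nabla(\tilde b-\tilde h).
\]
The right-hand side does not involve~$\uu$, so the first two terms vanish separately.
This gives $\bX_{\xx}=\kappa|T_t|^{1/2}O$ and thus~\eqref{eq:Adm}.
The terms with $\nabla h$ cancel, and the rest is~\eqref{eq:AdmB}.

Conversely, \eqref{eq:Adm} and~\eqref{eq:AdmB} imply the transformed momentum equation by the same computation.
The continuity equation is preserved because particle paths are mapped to particle paths and $\tilde h|\det\bX_{\xx}|=\kappa^4h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SWE}]
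The first assertion is Theorem~\ref{thm:Main}(iii).
The characteristic of $hR(q)$ is of order zero only if $R''=0$, and then it is a multiple of the characteristic of mass.
By Theorem~\ref{thm:BP}, the system $\mathcal L_b$ therefore has an extension if and only if
$b$ is $G^\sim$-equivalent to a topography from Table~\ref{tab}, and the statement on bases holds.

Each companion is mapped to its basic topography by one of the transformations found in~\cite{BPP}.
They are of the form~\eqref{eq:Adm} with
\begin{gather*}
(T,\bX)=(\tan t,\ \xx/\cos t)\ \ \mbox{for}\ \ b-\tfrac12r^2,\qquad
(T,\bX)=(\tfrac12e^{2t},\ e^t\xx)\ \ \mbox{for}\ \ b+\tfrac12r^2,\\
(T,\bX)=(t,\ x-\tfrac12t^2,\ y)\ \ \mbox{for}\ \ b+x,\qquad
(T,\bX)=(t,\ x,\ y-\tfrac12t^2)\ \ \mbox{for}\ \ b+y,
\end{gather*}
as one checks using~\eqref{eq:AdmB}.

It remains to exclude other equivalences.
Let $b$ be basic or let $\mathcal L_b$ have no extension, and let a point transformation map $\mathcal L_b$ to~$\mathcal L_{\tilde b}$.
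Fix a time~$t_0$.
After composing with an element of~$G^\sim$, we may assume by Proposition~\ref{pro:Groupoid} that
\[
\bX=\theta(t)\xx+\bX^0(t),\qquad T_t=\theta^2,\qquad \theta(t_0)=1,\qquad \bX^0(t_0)=0.
\]
Write $\bX^0=(X^{01},X^{02})$. At $t=t_0$, the equation~\eqref{eq:AdmB} integrates to
\begin{gather}\label{eq:TildeB}
\tilde b=b+\nu_0r^2+\nu_1x+\nu_2y+{\rm const},
\end{gather}
where $\nu_0=0$ if $\theta$ is constant, and $\nu_i=0$ if $X^{0i}$ is constant, $i=1,2$.

The energy density of~$\mathcal L_{\tilde b}$, multiplied by the Jacobian~$\theta^2$, is a conserved density of~$\mathcal L_b$.
By~\eqref{eq:Adm}, it equals
\[
E(\theta^{-2})+P^1(\theta^{-3}X^{01}_t)+P^2(\theta^{-3}X^{02}_t)+\chi(t,\xx)h
\]
for some~$\chi$.
Trivial densities of order zero depend only on $(t,\xx)$.
Hence this density is a linear combination of $h$, $E(1)$ and the densities listed for~$b$.
Compare the terms that contain~$\uu$.
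The coefficient of~$J$ must vanish, and in Case~1 the density $E(t)$ occurs only together with~$J$.
We find that $\theta$ can be nonconstant only in Cases 3, 7, 8 and~14,
$X^{01}$ only in Cases 4--6 and 8--14, and $X^{02}$ only in Cases 9--14.
Thus, up to a constant, \eqref{eq:TildeB} leaves the following possibilities.
\begin{itemize}\itemsep=0ex
\item No extension, or Cases 1 and~2: $\tilde b=b$.
\item Cases 3 and~7: $\tilde b=b+\nu_0r^2$. If $\nu_0\ne0$, scalings turn $\tilde b$ into a companion.
\item Cases 4--6: $\tilde b=b+\nu_1x$. In Cases 5 and~6, a shift of~$x$ removes~$\nu_1$.
In Case~4 with $\nu_1\ne0$, $\tilde b$ is $G^\sim$-equivalent to a companion.
\item Cases 9--13: $\tilde b=b+\nu_1x+\nu_2y$. Shifts remove the linear terms,
except for $\nu_2\ne0$ in Cases 10 and~12, where $\tilde b$ is $G^\sim$-equivalent to a companion.
\item Case 8, where $\nu_2=0$, and Case~14. If $\nu_0\ne0$, shifts and scalings reduce $\tilde b$ to $b\pm\frac12r^2$.
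Otherwise $\tilde b$ is $G^\sim$-equivalent to $b$ or to $b+x$.
\end{itemize}
In particular, a system with no extension is mapped only to $G^\sim$-equivalent systems, which completes the proof of~(i).
For a basic~$b$, the topography $\tilde b$ is $G^\sim$-equivalent to~$b$ or to a companion.
If the target topography was basic before the normalization, the latter is impossible by Theorem~\ref{thm:BP}. This proves~(ii).
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

Theorem~\ref{thm:SWE} strengthens the classification of~\cite{BP} in two directions.
It covers conservation laws of all orders, and it holds up to all point transformations rather than only up to the equivalence group.
Over a bottom that is not equivalent to one from Table~\ref{tab},
energy and the Casimir functionals, which include mass, are the only local integrals that a numerical scheme can be asked to preserve.

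Theorem~\ref{thm:Main} reduces the same problem for any system~\eqref{eq:Gas} to the ansatz~\eqref{eq:Rho0}.
We have not listed the Coriolis fields and time-dependent potentials that admit such densities.
This is a finite-order problem, to which the method of furcate splitting used in~\cite{BP} should be applicable.
The equations~\eqref{eq:Top} and~\eqref{eq:Next} have analogues for every first-order quasilinear evolution system.
It would be interesting to solve them for multilayer shallow water models and for non-isentropic gas dynamics,
where several material invariants are present.

\appendix

\section{Details of solving the transport equations}\label{sec:Details}

\subsection{Acoustic modes}

\begin{proof}[Proof of Lemma~\ref{lem:Acoustic}]
Let $s$ be of order at most~$m$, where $m\geqslant1$.
The last term in~\eqref{eq:Acoustic} is of order at most~$m$, so~\eqref{eq:Symbols} gives
\[
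s^{[m]}(\eta)\big(c(\hat k\cdot\eta)I-M(\eta)\big)=0.
\]
The eigenvalues of $M(\eta)$ are $0$ and $\pm c|\eta|$.
Hence the matrix in parentheses is invertible unless $\eta$ is orthogonal or parallel to~$k$.
For $d\geqslant2$ the remaining vectors~$\eta$ are dense, and thus $s^{[m]}=0$.
By descent on~$m$, we get $s=s(t,\xx,w,k)$.

Collecting the coefficients of~$u^i_j$ in~\eqref{eq:Acoustic} now yields the matrix equation
\[
c\,s_{\uu}\hat k\T-k\,s_k\T=hs_hI.
\]
Applied to a nonzero vector $\eta\perp k$, it becomes $-(s_k\cdot\eta)k=hs_h\eta$.
So $s_h=0$, and $s_k\cdot\eta=0$ for all $\eta\perp k$.
Spheres in~$\mathbb R^d$ are connected, whence $s=\phi(t,\xx,\uu)|k|^n$.
Applied to~$k$, the matrix equation then gives $c\phi_{\uu}=n\phi\hat k$.
The left-hand side does not depend on~$k$, and therefore $\phi=0$.
\end{proof}

\subsection{Vortical modes}

The equation for~$N$ has a pole on the complex cone $|k|^2=0$, while $N$ is a polynomial.
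We show that these two facts force $N$ to be divisible by every power of~$|k|^2$.

\begin{proof}[Proof of Lemma~\ref{lem:Vortical}]
The equation $\Pi Z\Pi=0$ and the identities~\eqref{eq:Zk} imply
\[
|k|^2Z=kk\T(2V+K)N-N\Omega kk\T.
\]
Suppose that $N\ne0$, and write $N=|k|^{2\nu}Y$, where $Y$ is polynomial in~$k$ and the integer $\nu\geqslant0$ is maximal.
Since $\XX|k|^2=-2k\T Vk$, we obtain $\XX Y=\mathcal B(V,K)Y$, where
\[
\mathcal B(V,K)Y:=[Y,V+K]+\frac{2\nu(k\T Vk)Y+kk\T(2V+K)Y-Y(V-V\T+K)kk\T}{|k|^2}.
\]
This expression is linear in~$Y$ and linear in the pair $(V,K)$.
Apply $\XX$ repeatedly, each time replacing $\XX Y$ by $\mathcal B(V,K)Y$ and $\XX k$ by $-V\T k$.
By induction, for $m\geqslant1$
\begin{gather}\label{eq:Iterated}
\XX^{m+1}Y=\mathcal B(\DD^mV,\DD^mK)Y+\mathcal R_m,
\end{gather}
where $\mathcal R_m$ is a function of $k$, $Y$ and the matrices $\DD^iV$ and $\DD^iK$ with $0\leqslant i<m$.
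The left-hand side of~\eqref{eq:Iterated} is polynomial in~$k$, because $\XX$ preserves polynomials.

Choose $m$ odd and not less than the order of the coefficients of~$Y$.
Then $Y$, $\DD^mK$ and~$\mathcal R_m$ are of order at most~$m$.
Derivatives of order $m+1$ thus enter the right-hand side of~\eqref{eq:Iterated} only through~$\DD^mV$.
For $\eta\ne0$, let $\p^\eta:=\sum_{|\beta|=m+1}\eta^\beta\,\p/\p h_\beta$.
Since $M(\eta)^3=c^2|\eta|^2M(\eta)$, the rules~\eqref{eq:Symbols} give
\[
\p^\eta\DD^mV=-g\,(c|\eta|)^{m-1}\eta\eta\T.
\]
Applying $\p^\eta$ to~\eqref{eq:Iterated}, we conclude that
\[
\mathcal B(\eta\eta\T,0)Y=[Y,\eta\eta\T]+\frac{2(k\cdot\eta)}{|k|^2}\big(\nu(k\cdot\eta)Y+k\eta\T Y\big)
\]
is polynomial in~$k$.
Multiplication by~$\eta\T$ on the left shows that $|k|^2$ divides $(\nu+1)(k\cdot\eta)^2\eta\T Y$ at every jet.
For $d\geqslant2$ the polynomial $|k|^2$ is irreducible over~$\mathbb R$, so it divides $\eta\T Y$.
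As $\eta$ is arbitrary, it divides~$Y$.
The coefficients of the quotient are fixed linear combinations of those of~$Y$, and so they are differential functions.
This contradicts the maximality of~$\nu$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}\itemsep=0ex

\bibitem{AksenovDruzhkov}
Aksenov A.V. and Druzhkov K.P., Symmetries and conservation laws of the equations of two-dimensional shallow water over uneven bottom,
in {\it Symmetries and Applications of Differential Equations}, Springer, Singapore, 2021.

\bibitem{AncoDar}
Anco S.C. and Dar A., Classification of conservation laws of compressible isentropic fluid flow in $n>1$ spatial dimensions,
{\it Proc. R. Soc. A} {\bf 465} (2009), 2461--2488, arXiv:0902.3405.

\bibitem{AncoDar2}
Anco S.C. and Dar A., Conservation laws of inviscid non-isentropic compressible fluid flow in $n>1$ spatial dimensions,
{\it Proc. R. Soc. A} {\bf 466} (2010), 2605--2632, arXiv:0911.0882.

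\bibitem{Atamanchuk}
Atamanchuk-Anhel L., {\it Classification of conservation laws of shallow-water equations}, M.Sc. thesis, Memorial University of Newfoundland, 2019.

\bibitem{BPP}
Bihlo A., Poltavets N. and Popovych R.O., Lie symmetries of two-dimensional shallow water equations with variable bottom topography,
{\it Chaos} {\bf 30} (2020), 073132, arXiv:1911.02097.

\bibitem{BP}
Bihlo A. and Popovych R.O., Zeroth-order conservation laws of two-dimensional shallow water equations with variable bottom topography,
{\it Stud. Appl. Math.} {\bf 145} (2020), 291--321, arXiv:1912.11468. (We refer to the arXiv version.)

\bibitem{Chirkunov}
Chirkunov Yu.A., Conservation laws and group properties of equations of isentropic gas motion,
{\it J.~Appl. Mech. Tech. Phys.} {\bf 51} (2010), 1--3.

\bibitem{GY}
Gusyatnikova V.N. and Yumaguzhin V.A., Symmetries and conservation laws of Navier--Stokes equations,
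{\it Acta Appl. Math.} {\bf 15} (1989), 65--81.

\bibitem{KhesinChekanov}
Khesin B.A. and Chekanov Yu.V., Invariants of the Euler equations for ideal or barotropic hydrodynamics and superconductivity in $D$ dimensions,
{\it Phys. D} {\bf 40} (1989), 119--131.

\bibitem{LifschitzHameiri}
Lifschitz A. and Hameiri E., Local stability conditions in fluid dynamics, {\it Phys. Fluids A} {\bf 3} (1991), 2644--2651.

\bibitem{MSS}
Mikhailov A.V., Shabat A.B. and Sokolov V.V., The symmetry approach to classification of integrable equations,
in {\it What is Integrability?}, Springer, Berlin, 1991, pp.~115--184.

\bibitem{Niederer}
Niederer U., The maximal kinematical invariance groups of Schr\"odinger equations with arbitrary potentials,
{\it Helv. Phys. Acta} {\bf 47} (1974), 167--172.

\bibitem{Olver82}
Olver P.J., A nonlinear Hamiltonian structure for the Euler equations, {\it J.~Math. Anal. Appl.} {\bf 89} (1982), 233--250.

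\bibitem{Olver}
Olver P.J., {\it Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, New York, 1993.

\bibitem{Serre}
Serre D., Les invariants du premier ordre de l'\'equation d'Euler en dimension trois, {\it Phys. D} {\bf 13} (1984), 105--136.

\bibitem{Shepherd}
Shepherd T.G., Symmetries, conservation laws, and Hamiltonian structure in geophysical fluid dynamics,
{\it Adv. Geophys.} {\bf 32} (1990), 287--338.

\bibitem{Shevyakov}
Shevyakov A., Local conservation laws, symmetries and Hamiltonian structure of three-dimensional incompressible Euler flow,
2026, arXiv:2609.23772.

\bibitem{Verosky}
Verosky J., Higher-order symmetries of the compressible one-dimensional isentropic fluid equations,
{\it J.~Math. Phys.} {\bf 25} (1984), 884--888.

\end{thebibliography}}

\end{document}
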